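# Gaussian eigenvalue statistics on random covers from Cauchy–Schwarz and Gauss–Bonnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Maoz's central limit theorem and energy variance theorem for twisted Laplacians on random covers of a closed hyperbolic surface. Earlier proofs rest on the Poisson limit theorem of Magee–Puder, Puder–Zimhoni and Maoz, which contains most of the difficulty. We prove that theorem directly. We cut the surface along the geodesics under study and expand in characters face by face. One Cauchy–Schwarz inequality at each crossing, together with the Gauss–Bonnet formula, shows that only two terms survive.

## 1. Introduction

### The theorem

Let $X=\Gamma\backslash\mathbb H$ be a closed connected oriented hyperbolic surface of genus $g\ge2$, and let $\chi$ be a unitary character of $\Gamma$. A uniformly random $\phi\in\operatorname{Hom}(\Gamma,S_n)$ defines a random $n$-sheeted cover $X_\phi$. Write the eigenvalues of its $\chi$-twisted Laplacian as $\frac14+r_j^2$.

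Let $\psi$ be real and even, with $\hat\psi(t)=\frac1{2\pi}\int\psi(x)e^{-itx}dx$ smooth and supported in $[-1,1]$. For $L\ge1$ put
$$N_n(\alpha)=\sum_j\Big(\psi\big(L(r_j-\alpha)\big)+\psi\big(L(r_j+\alpha)\big)\Big),\qquad \widetilde N_n=N_n-\mathbb EN_n .$$
The GOE/GUE variance is
$$\sigma^2=\nu\int_{\mathbb R}|x|\,\hat\psi(x)^2\,dx,\qquad \nu=\begin{cases}2&\chi^2=1,\\ 1&\chi^2\ne1.\end{cases}$$
Fix an even $w\ge0$ with $\int w=1$ and $\hat w\in C_c^\infty(\mathbb R)$. The energy average and the centred energy variance are
$$\langle F\rangle_T=\frac1T\int F(\alpha)\,w(\alpha/T)\,d\alpha,\qquad \mathbb V_{T,L,n}=\langle\widetilde N_n^2\rangle_T-\langle\widetilde N_n\rangle_T^2 .$$
Implied constants may depend on $X,\chi,\psi,w$.

**Theorem 1.** *Let $\mathcal N$ be a standard Gaussian variable.*

*(a) For each $\alpha\neq0$ and each integer $k\ge2$,*
$$\lim_{n\to\infty}\mathbb E\big[\widetilde N_n(\alpha)^k\big]=\sigma^k\,\mathbb E[\mathcal N^k]+O_{k,\alpha}(1/L).$$
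*For $\alpha=0$ the same holds with $2\sigma^2$ in place of $\sigma^2$.*

*(b) There is $T_0=T_0(X,w)$ such that, uniformly in $T\ge T_0$,*
$$\lim_{n\to\infty}\mathbb E\big[(\mathbb V_{T,L,n}-\sigma^2)^2\big]=O(1/L).$$

This contains both main theorems of Maoz [M1]. Part (a) gives his Theorem 1.3, and the method of moments gives the central limit theorem, his Corollary 1.4. (His standing assumption $\alpha>0$ is needed there, since the variance doubles at $\alpha=0$.) Part (b) gives
$$\limsup_{n\to\infty}\mathbb P\big(|\mathbb V_{T,L,n}-\sigma^2|\ge\epsilon\big)=O\big(1/(\epsilon^2L)\big).$$
This is his Theorem 1.6 in its full range $1/\epsilon=o(\sqrt L)$, without the hypothesis $L=o(T)$.

### Previous proofs

Let $\mathcal P$ and $\mathcal P_0$ be the sets of oriented and unoriented primitive closed geodesics. Choose an orientation for each $\gamma\in\mathcal P_0$, so that $\phi(\gamma)$ is defined up to conjugacy. Write $\operatorname{fix}$ for the number of fixed points of a permutation. The hard input to Theorem 1 is the following.

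**Theorem 2** (Magee–Puder, Puder–Zimhoni, Maoz). *Let $Z_{\gamma,d}$, for $\gamma\in\mathcal P_0$ and $d\ge1$, be independent Poisson variables with means $1/d$. As $n\to\infty$, every joint moment of the variables $\operatorname{fix}\phi(\gamma^k)$, for $\gamma\in\mathcal P_0$ and $k\ge1$, converges to the corresponding joint moment of the variables $\sum_{d\mid k}dZ_{\gamma,d}$.*

Magee and Puder [MP] obtained the first moment in a 51-page paper, using tiled surfaces, resolutions and the Vershik–Okounkov theory. Building on this, Puder and Zimhoni [PZ] obtained the law for one geodesic and pairwise independence, and Maoz [M2] obtained joint independence. Cassidy [Ca] recently gave a more accessible proof that the first moment is bounded. His method also finds its limit for classes with a unique shortest word. He mentions forthcoming work of Klukowski on Fuchsian groups, which I have not seen.

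Naud [Na] proved the case $k=2$ of the limit in (a), using [MP, PZ] and a twisted prime geodesic theorem. Maoz [M1] deduced his theorems from [M2], Naud's results and the prime geodesic theorem with remainder. Moy [Mo] proved high-energy versions in variable curvature by working in the limiting model, again relying on [M2].

### What is new

The main new step is Proposition 3, an inequality valid for every finite group. It gives Theorem 2 in a few lines, and so replaces the whole chain [MP], [PZ], [M2]. It needs no analysis of words or subgroups of $\Gamma$, no Weingarten calculus, and no separate treatment of large and small representations. The analytic part also reduces to one estimate, Lemma 5. This replaces Naud's theorem, both prime geodesic theorems and the off-diagonal case analysis of [M1].

Apart from textbook geometry, probability and representation theory, we use only Selberg's trace formula, Weyl's upper bound and the elementary bound $O(e^x)$ for the number of closed geodesics of length at most $x$. We do not recover the $O(1/n)$ rate in Theorem 2 given by the earlier proofs. It plays no role in Theorem 1.

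The expansion over representations attached to faces is standard in two-dimensional gauge theory. It goes back to Migdal and Witten [Wi, §2.5]; see also [FK, Le, Da]. At a double point, inequality (6) below is the familiar bound on a $6j$-symbol. To my knowledge, weighting these bounds by the hyperbolic angles to get Proposition 3 is new. Computing in the limiting Poisson model, as in §5, follows Rudnick–Wigman [RW] and Moy [Mo].

## 2. An area inequality

### The geodesic graph

A finite set of closed geodesics *fills* $X$ if all complementary regions are discs. Filling sets exist [FM, Proposition 3.5]. The regions then lift to bounded convex polygons in $\mathbb H$, and further geodesics only cut these into smaller convex polygons. So every finite subset of $\mathcal P_0$ lies in a filling one.

Let $\gamma_1,\dots,\gamma_r\in\mathcal P_0$ be distinct and fill $X$. They define a cell decomposition of $X$ whose vertices are the crossing points, including self-crossings. Let $\mathcal E$ and $\mathcal F$ be its sets of edges and faces. We use three properties.

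1. Each edge is traversed by exactly one $\gamma_i$, exactly once, because the geodesics are primitive and distinct. We orient the edge along that geodesic.

2. At each vertex some number $s\ge2$ of strands cross transversally. The angles of the $2s$ corners, indexed cyclically, satisfy
$$\theta_{j+s}=\theta_j,\qquad \theta_0+\dots+\theta_{s-1}=\pi. \tag{1}$$

3. For each face $f$, the Gauss–Bonnet formula gives
$$\sum_{\text{corners }c\text{ of }f}(\pi-\theta_c)=2\pi+\operatorname{area}(f). \tag{2}$$

### The character expansion

Let $G$ be a finite group, and let $x=(x_e)$ be uniform in $G^{\mathcal E}$. For an edge path $p$, let $x_p$ be the ordered product of the $x_e^{\pm1}$ along $p$. Face boundaries are oriented counterclockwise. Property 1 has a simple consequence:
$$x_{\gamma_1},\dots,x_{\gamma_r}\ \text{ are independent and uniform in }G. \tag{3}$$

Call $x$ *flat* if $x_{\partial f}=1$ for every face $f$. A flat $x$ defines a homomorphism $\pi_1(X)\to G$. Given arbitrary labels on a spanning tree, each homomorphism comes from exactly one flat extension of those labels. So conditioning $x$ to be flat produces a uniform $\phi\in\operatorname{Hom}(\Gamma,G)$, with $\phi(\gamma_i)$ conjugate to $x_{\gamma_i}$.

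For class functions $F=(F_1,\dots,F_r)$ on $G$ it follows that
$$\mathbb E\prod_iF_i(\phi(\gamma_i))=\frac{W(F)}{W(1,\dots,1)},\qquad W(F)=\mathbb E_x\Big[\prod_f|G|\,\mathbf 1_{x_{\partial f}=1}\prod_iF_i(x_{\gamma_i})\Big]. \tag{4}$$

We have $|G|\mathbf 1_{y=1}=\sum_\lambda d_\lambda\operatorname{tr}\lambda(y)$, where $\lambda$ runs over the irreducible unitary representations and $d_\lambda=\dim\lambda$. Hence $W(F)=\sum_\Lambda W_\Lambda(F)$, where $\Lambda=(\lambda_f)$ assigns an irreducible representation of dimension $d_f$ to each face, and
$$W_\Lambda(F)=\mathbb E_x\Big[\prod_f d_f\operatorname{tr}\lambda_f(x_{\partial f})\prod_iF_i(x_{\gamma_i})\Big].$$

**Proposition 3.** *Suppose $F_i=\operatorname{tr}\rho_i$ for unitary representations $\rho_i$ of $G$. If the edge $e$ lies on $\gamma_i$, with label $\lambda$ on its left and $\mu$ on its right, let $m_e$ be the multiplicity of $\mu$ in $\lambda\otimes\rho_i$. Then*
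$$|W_\Lambda(F)|\le\prod_{e\in\mathcal E}m_e\ \prod_{f\in\mathcal F}d_f^{-\operatorname{area}(f)/2\pi}.$$

*Proof.* **Step 1: average over each edge.** Expand all traces in orthonormal bases. This introduces one summation index for each corner, and one for each strand through each vertex. Every index belongs to exactly one vertex. Since indices are attached to corners and strands, loops and self-adjacent faces need no special treatment.

Consider an edge $e$ with representations $\lambda,\rho=\rho_i,\mu$ as in the statement. Let $p,b,q$ be the indices of the left corner, the strand and the right corner at its tail. Let $p',b',q'$ be those at its head. The variable $y=x_e$ occurs only in the factor
$$\lambda(y)_{pp'}\,\rho(y)_{bb'}\,\mu(y^{-1})_{q'q}=(\lambda\otimes\rho\otimes\bar\mu)(y)_{pbq,\;p'b'q'} .$$
Averaging a unitary representation gives the orthogonal projection onto its invariant vectors. So the average of this factor is
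$$\sum_{t\in B_e}t_{pbq}\,\overline{t_{p'b'q'}},$$
where $B_e$ is an orthonormal basis of the invariants of $\lambda\otimes\rho\otimes\bar\mu$. Note that $|B_e|=m_e$.

Fix one $t\in B_e$ for each edge, placing $t$ at the tail and $\bar t$ at the head. The sum over all indices now factors over the vertices. Thus
$$W_\Lambda(F)=\Big(\prod_fd_f\Big)\sum_{(t_e)\in\prod_eB_e}\ \prod_vA_v, \tag{5}$$
where $A_v$ is the product of the tensors placed at $v$, summed over the indices at $v$.

**Step 2: Schur's lemma.** View $t\in B_e$ as a family of $d_\lambda\times d_\mu$ matrices $M^b=(t_{pbq})_{p,q}$. Invariance says that
$$M^b=\sum_{b'}\rho(y)_{bb'}\,\lambda(y)M^{b'}\mu(y)^*\qquad(y\in G).$$
As $\rho$ is unitary, $\sum_bM^b(M^b)^*$ commutes with $\lambda$, and $\sum_b(M^b)^*M^b$ commutes with $\mu$. Both have trace $1$. Therefore
$$\sum_bM^b(M^b)^*=\frac I{d_\lambda},\qquad\sum_b(M^b)^*M^b=\frac I{d_\mu}.$$
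This pair of identities is preserved by complex conjugation, and by transposition with the two dimensions exchanged. So for any of these families, and any matrix $B$ with the appropriate number $D$ of columns, the Hilbert–Schmidt norms satisfy
$$\sum_b\|BM^b\|^2=\|B\|^2/D. \tag{$*$}$$

**Step 3: Cauchy–Schwarz at a vertex.** Let $D_0,\dots,D_{2s-1}$ be the dimensions at the corners of $v$, indexed cyclically. The half-edge between corners $j-1$ and $j$ carries a family $M_j^b$ of $D_{j-1}\times D_j$ matrices satisfying $(*)$. Opposite half-edges lie on the same strand and share its index. Hence
$$A_v=\sum_{b_1,\dots,b_s}\operatorname{tr}\Big[\big(M_1^{b_1}\cdots M_s^{b_s}\big)\big(M_{s+1}^{b_1}\cdots M_{2s}^{b_s}\big)\Big].$$
Applying $(*)$ $s$ times, and using $\|I_{D_0}\|^2=D_0$, we get
$$\sum_{b_1,\dots,b_s}\big\|M_1^{b_1}\cdots M_s^{b_s}\big\|^2=\frac{D_0}{D_0D_1\cdots D_{s-1}}.$$
The same sum for the second bracket equals $D_s/(D_s\cdots D_{2s-1})$. Cauchy–Schwarz now gives the case $j=0$ of
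$$|A_v|^2\le\frac{D_jD_{j+s}}{D_0D_1\cdots D_{2s-1}}\qquad(0\le j<s). \tag{6}$$
The other cases follow by starting the numbering at another corner.

**Step 4: Gauss–Bonnet.** Take the geometric mean of the inequalities (6) with weights $\theta_j/\pi$. By (1) the weights sum to $1$, and the result is
$$|A_v|\le\prod_{j=0}^{2s-1}D_j^{-(\pi-\theta_j)/2\pi}.$$
Multiply over all vertices and group the corners by face. By (2),
$$\prod_v|A_v|\le\prod_fd_f^{-1-\operatorname{area}(f)/2\pi}.$$
Substituting in (5) proves the proposition. ∎

As a check, take all $\rho_i$ trivial. Only constant labellings $\Lambda\equiv\lambda$ contribute, and the bound is $d_\lambda^{2-2g}$. This is exactly the term in the classical formula $|\operatorname{Hom}(\Gamma,G)|=|G|^{2g-1}\sum_\lambda d_\lambda^{2-2g}$.

## 3. The Poisson limit

Now let $G=S_n$, and let $U=\mathbb C^n$ be the permutation representation. Irreducible representations are indexed by Young diagrams with $n$ boxes, and $d_\lambda$ counts the standard tableaux of shape $\lambda$. Part (b) of the next lemma is known [LS, Theorem 1.1]; we include a short proof.

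**Lemma 4.** *Fix an integer $k\ge1$ and real numbers $\varepsilon,\beta>0$.*

*(a) The multiplicity of $\mu$ in $\lambda\otimes U^{\otimes k}$ is at most $C_{k,\varepsilon}\,d_\lambda^{\varepsilon}$, uniformly in $n,\lambda,\mu$. It is zero if $\{\lambda,\mu\}=\{\mathrm{triv},\mathrm{sgn}\}$ and $n\ge k+2$.*

*(b) $\zeta_n(\beta):=\sum_\lambda d_\lambda^{-\beta}\to2$ as $n\to\infty$.*

*Proof.* (a) We have $\lambda\otimes U=\operatorname{Ind}_{S_{n-1}}^{S_n}\operatorname{Res}\lambda$. By the branching rule, the multiplicity counts the ways to turn $\lambda$ into $\mu$ in $k$ rounds of removing a box and adding a box. Turning a row into a column takes $n-1$ rounds, which gives the second claim.

Suppose $\lambda$ has $c$ removable boxes, and hence $c+1$ addable ones. Each removal or addition changes these numbers by at most one. So the multiplicity is at most $(c+2k)^{2k}\le C_{k,\varepsilon}(c!)^\varepsilon$. Finally $d_\lambda\ge c!$, because the $c$ largest entries of a tableau can be put in the removable boxes in any order.

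(b) Let $n-j$ be the larger of the lengths of the first row and first column of $\lambda$. At most $2p(j)$ diagrams have a given $j$, where $p$ is the partition function.

Choose a box $(a,b)$ of $\lambda$ maximising $D=a+b-1$, so that $\lambda$ has $D$ nonempty antidiagonals. Filling these one after another, in any order within each, gives a standard tableau. Since $m!\ge2^{m-1}$, we get $d_\lambda\ge2^{n-D}$. If $a=1$ or $b=1$, then $D\le n-j$. Otherwise $D\le ab/2+1\le n/2+1$. In both cases $d_\lambda\ge2^{j/2-1}$.

For $n\ge5$, each $\lambda\ne\mathrm{triv},\mathrm{sgn}$ is faithful. Simultaneously diagonalising $\lfloor n/2\rfloor$ disjoint transpositions then shows that $d_\lambda\ge\lfloor n/2\rfloor$. Combining the two lower bounds,
$$0\le\zeta_n(\beta)-2\le\lfloor n/2\rfloor^{-\beta/2}\sum_{j\ge1}2p(j)\,2^{-(j/2-1)\beta/2}.$$
The series converges because $\sum_jp(j)z^j$ converges for $|z|<1$. ∎

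**Proof of Theorem 2.** Let $\gamma_1,\dots,\gamma_r\in\mathcal P_0$ be distinct, and let $F_i(y)=\prod_j\operatorname{fix}(y^{a_{ij}})$ be fixed monomials. By adding geodesics with $F_i=1$, we may assume that the $\gamma_i$ fill. We claim that
$$W(F)=2\prod_i\mathbb E\,F_i(y)+o(1),\qquad y\text{ uniform in }S_n. \tag{7}$$

Put $k_i=\sum_ja_{ij}$, and fix $k\geq1$ with $k\ge k_i$ for all $i$. Then $F_i(y)=\operatorname{tr}\big(\tau_i\,U(y)^{\otimes k_i}\big)$, where $\tau_i$ permutes the tensor factors with cycle lengths $a_{ij}$. The eigenspaces of $\tau_i$ are subrepresentations of $U^{\otimes k_i}$, which embeds in $U^{\otimes k}$. So $F_i$ is a linear combination of at most $k!$ characters of subrepresentations of $U^{\otimes k}$, with roots of unity as coefficients. By multilinearity, it suffices to prove (7) for $F_i=\operatorname{tr}\rho_i$, uniformly over $\rho_i\subseteq U^{\otimes k}$.

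First consider labellings $\Lambda$ that use only $\mathrm{triv}$ and $\mathrm{sgn}$. If both occur, some edge separates them. Then $W_\Lambda=0$ for $n\ge k+2$, by Lemma 4(a) and Proposition 3. For the two constant labellings the product of the face factors is $1$, because every edge occurs twice in the face boundaries. By (3), each of these two labellings contributes exactly $\prod_i\mathbb EF_i(y)$.

For the remaining labellings, put $\beta=\min_f\operatorname{area}(f)/4\pi>0$. Proposition 3 and Lemma 4(a), with $\varepsilon=\beta/|\mathcal E|$, give $|W_\Lambda|\le C\prod_fd_f^{-\beta}$, with $C$ independent of $n$ and of the $\rho_i$. Their total contribution is therefore at most
$$C\big(\zeta_n(\beta)^{|\mathcal F|}-2^{|\mathcal F|}\big),$$
which tends to $0$ by Lemma 4(b). This proves (7). In particular, $W(1,\dots,1)\to2$.

It remains to recall the classical computation for a uniform permutation $y$. If $C_d$ is its number of $d$-cycles, then $\operatorname{fix}(y^a)=\sum_{d\mid a}dC_d$. Counting ordered choices of disjoint cycles gives
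$$\mathbb E\prod_dC_d(C_d-1)\cdots(C_d-m_d+1)=\prod_dd^{-m_d}\qquad\text{for }n\ge\sum_ddm_d.$$
These are the factorial moments of independent Poisson variables with means $1/d$. So $\mathbb EF_i(y)$ equals the required Poisson moment for all large $n$. Now (4) and (7) give the theorem. ∎

## 4. One sum over geodesics

Let $\ell_\gamma$ be the length of $\gamma$, and let $\ell_0>0$ be the shortest such length. We use three classical facts [He, Bu].

*Selberg's trace formula.* Let $\frac14+r_j^2$ be the eigenvalues of the Laplacian on $X$ twisted by a finite-dimensional unitary representation $\Pi$ of $\Gamma$. For even $h$ with $\hat h\in C_c^\infty(\mathbb R)$,
$$\sum_jh(r_j)=(g-1)\dim\Pi\int_{\mathbb R}h(r)\,r\tanh(\pi r)\,dr+\sum_{\gamma\in\mathcal P}\sum_{k\ge1}\frac{\ell_\gamma\,\hat h(k\ell_\gamma)}{2\sinh(k\ell_\gamma/2)}\operatorname{tr}\Pi(\gamma^k). \tag{8}$$

*Weyl's bound.* For fixed $\Pi$ and $R\ge1$, we have $\#\{j:|r_j|\le R\}=O(R^2)$.

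*Geodesic counting.* We have $\#\{\gamma:\ell_\gamma\le x\}=O(e^x)$. Hence
$$\sum_\gamma\ell_\gamma^A\,e^{-c\ell_\gamma}<\infty\qquad(A\ge0,\ c>1). \tag{9}$$

**Lemma 5.** *For a fixed unitary character $\eta$ of $\Gamma$ and all even $u\in C_c^\infty(\mathbb R)$,*
$$\sum_{\gamma\in\mathcal P}\eta(\gamma)\frac{\ell_\gamma^2\,u(\ell_\gamma)}{\sinh^2(\ell_\gamma/2)}=4\cdot\mathbf 1_{\eta=1}\int_0^\infty t\,u(t)\,dt+O_\eta\Big(\max_{0\le j\le3}\|u^{(j)}\|_\infty\Big).$$

*Proof.* Normalise the maximum to be $1$. Apply (8) with $\Pi=\eta$ and $\hat h(t)=2t\,u(t)/\sinh(t/2)$. The terms with $k=1$ form the sum in the lemma. The terms with $k\ge2$ total $O(\sum_\gamma\ell_\gamma^2e^{-2\ell_\gamma})=O(1)$.

The function $\hat h$ and its first three derivatives are $O((1+|t|)e^{-|t|/2})$. Integrating by parts in $h(r)=\int\hat h(t)e^{irt}dt$ gives $h(r)=O_b((1+|r|)^{-3})$ on each strip $|\operatorname{Im}r|\le b<\frac12$. So the integral in (8) is $O(1)$. The $r_j$ of all nonzero eigenvalues lie in one such strip, so by Weyl's bound they contribute $O(1)$.

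An eigenfunction with eigenvalue $0$ is constant. So this eigenvalue occurs exactly when $\eta=1$, and it is then simple. It contributes
$$h(i/2)=4\int_0^\infty t\,u(t)\coth(t/2)\,dt=4\int_0^\infty t\,u(t)\,dt+O(1).\qquad∎$$

For $\gamma\in\mathcal P_0$ and $k\ge1$ define
$$a_{\gamma,k}=\frac{2\operatorname{Re}\chi(\gamma^k)\;\ell_\gamma\,\hat\psi(k\ell_\gamma/L)}{L\sinh(k\ell_\gamma/2)},\qquad a_\gamma=a_{\gamma,1}.$$
These vanish unless $k\ell_\gamma\le L$, and they satisfy
$$|a_{\gamma,k}|\ll L^{-1}\ell_\gamma\,e^{-k\ell_\gamma/2}. \tag{10}$$

Each element of $\mathcal P_0$ has two orientations, and
$$(2\operatorname{Re}\chi(\gamma))^2=\big(1+\chi^2(\gamma)\big)+\big(1+\chi^2(\gamma^{-1})\big).$$
Apply Lemma 5 with $\eta=1$ and with $\eta=\chi^2$, taking $u(t)=\hat\psi(t/L)^2\cos(2\alpha t)$. Adding the results gives
$$\sum_{\gamma\in\mathcal P_0}a_\gamma^2\cos(2\alpha\ell_\gamma)=4\nu\int_0^\infty x\,\hat\psi(x)^2\cos(2\alpha Lx)\,dx+O_\alpha(L^{-2}).$$
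The main term is $2\sigma^2$ for $\alpha=0$. For $\alpha\ne0$ it is $O_\alpha(1/L)$, by integration by parts. Therefore
$$\sum_\gamma a_\gamma^2=2\sigma^2+O(L^{-2}),\qquad\sum_\gamma a_\gamma^2\cos^2(\alpha\ell_\gamma)=\sigma^2+O_\alpha(1/L)\quad(\alpha\ne0). \tag{11}$$

Next fix an even $v\in C_c^\infty(\mathbb R)$ with $v\ge\mathbf 1_{[-1,1]}$. Lemma 5 with $\eta=1$ and $u(t)=v(t-x)+v(t+x)$ gives
$$\sum_{\gamma:\,|\ell_\gamma-x|\le1}a_\gamma^2\ll\frac{1+x}{L^2}\ll\frac1L\qquad(0\le x\le L). \tag{12}$$

## 5. Proof of Theorem 1

### The limit in $n$

The $\chi$-twisted Laplacian on $X_\phi$ is the Laplacian on $X$ twisted by $\Pi=\chi\otimes(U\circ\phi)$. The test function defining $N_n(\alpha)$ has Fourier transform $\frac2L\cos(\alpha t)\hat\psi(t/L)$. The integral term in (8) does not depend on $\phi$, so
$$\widetilde N_n(\alpha)=\sum_{\gamma\in\mathcal P_0}\sum_{k\ge1}a_{\gamma,k}\cos(\alpha k\ell_\gamma)\big(\operatorname{fix}\phi(\gamma^k)-\mathbb E\operatorname{fix}\phi(\gamma^k)\big). \tag{13}$$
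For fixed $L$ this is a finite sum with coefficients independent of $n$. Put $\xi_{\gamma,d}=Z_{\gamma,d}-1/d$ and $\xi_\gamma=\xi_{\gamma,1}$. By Theorem 2, the moments of $\widetilde N_n(\alpha)$ converge to those of
$$S(\alpha)=\sum_{\gamma,k}a_{\gamma,k}\cos(\alpha k\ell_\gamma)\sum_{d\mid k}d\,\xi_{\gamma,d}=S_1(\alpha)+R(\alpha).$$
Here $S_1(\alpha)=\sum_\gamma a_\gamma\cos(\alpha\ell_\gamma)\,\xi_\gamma$, and $R$ collects the terms with $k\ge2$.

A finite real combination $Y=\sum c_{\gamma,d}\,\xi_{\gamma,d}$ has mean zero and cumulants
$$\kappa_j(Y)=\sum_{\gamma,d}c_{\gamma,d}^{\,j}/d\qquad(j\ge2). \tag{14}$$
Thus $|\kappa_j(Y)|\le(\sum c_{\gamma,d}^2)^{j/2}$. The moment–cumulant formula for even moments then gives $\|Y\|_p\ll_p(\sum c_{\gamma,d}^2)^{1/2}$ for every finite $p\ge1$.

By (10), the coefficients of $R$ satisfy
$$\sum_d|c_{\gamma,d}|\le\sum_{k\ge2}k^2|a_{\gamma,k}|\ll L^{-1}\ell_\gamma e^{-\ell_\gamma}.$$
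Using (9) for $R$ and (11) for $S_1$, we obtain, uniformly in $\alpha$,
$$\|R(\alpha)\|_p\ll_p1/L,\qquad\|S_1(\alpha)\|_p\ll_p1. \tag{15}$$

### Part (a)

By (15) and Hölder's inequality, $\mathbb E[S^k]=\mathbb E[S_1^k]+O_k(1/L)$. The variable $S_1$ has mean zero. By (11), its variance is $\sigma^2+O_\alpha(1/L)$ if $\alpha\ne0$, and $2\sigma^2+O(L^{-2})$ if $\alpha=0$. For $j\ge3$, (14), (10) and (9) give
$$|\kappa_j(S_1)|\le\sum_\gamma|a_\gamma|^j\ll_jL^{-j}\sum_\gamma\ell_\gamma^{\,j}e^{-j\ell_\gamma/2}\ll_jL^{-j}.$$
So each cumulant is within $O_{j,\alpha}(1/L)$ of its Gaussian value. Moments are polynomials in the cumulants, and (a) follows.

Both $S(\alpha)$ and the Gaussian have finite exponential moments, so they are determined by their moments. Hence, for $\alpha\ne0$, we have convergence in distribution $\widetilde N_n(\alpha)\to S(\alpha)$ as $n\to\infty$, and $S(\alpha)\to\sigma\mathcal N$ as $L\to\infty$. This is the central limit theorem.

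### Part (b)

Let $K(t)=\langle\cos(\alpha t)\rangle_T=2\pi\hat w(Tt)$. Then $K(0)=1$ and $|K|\le1$. Choose $T_0$ so that $K(t)=0$ whenever $T\ge T_0$ and $|t|\ge\min(1,\ell_0)$.

For $T\ge T_0$, (13) gives $\langle\widetilde N_n\rangle_T=0$. So $\mathbb V_{T,L,n}=\langle\widetilde N_n^2\rangle_T$. This is a quadratic form in finitely many centred fixed-point counts, with coefficients independent of $n$. By Theorem 2,
$$\lim_{n\to\infty}\mathbb E\big[(\mathbb V_{T,L,n}-\sigma^2)^2\big]=\big\|\langle S^2\rangle_T-\sigma^2\big\|_2^2 .$$
Put $Q=\langle S_1^2\rangle_T$. By the inequalities of Minkowski and Hölder, together with (15),
$$\big\|\langle S^2\rangle_T-Q\big\|_2\le\sup_\alpha\|R\|_4\,\|2S_1+R\|_4\ll1/L .$$
Since $K(\ell_\gamma+\ell_\delta)=0$, we have
$$Q=\tfrac12\sum_{\gamma,\delta}a_\gamma a_\delta\,K(\ell_\gamma-\ell_\delta)\,\xi_\gamma\xi_\delta .$$
By (11), $\mathbb EQ=\frac12\sum_\gamma a_\gamma^2=\sigma^2+O(L^{-2})$.

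The variables $\xi_\gamma^2-1$, and the products $\xi_\gamma\xi_\delta$ over unordered pairs $\gamma\ne\delta$, are mutually orthogonal. Their second moments are $3$ and $1$ respectively. By (11) and (12),
$$\operatorname{Var}Q\le\sum_{\gamma,\delta}a_\gamma^2a_\delta^2\,K(\ell_\gamma-\ell_\delta)^2\le\sum_\gamma a_\gamma^2\sum_{\delta:\,|\ell_\delta-\ell_\gamma|\le1}a_\delta^2\ll\frac1L .$$
Together these estimates give $\|\langle S^2\rangle_T-\sigma^2\|_2\ll L^{-1/2}$, which proves (b). ∎

## References

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[Ca] E. Cassidy, *Word maps and surface relations in symmetric groups*, arXiv:2608.02210.

[Da] A. Dahlqvist, *Large N limit of Wilson loops on orientable closed surfaces in the light of Koike–Schur–Weyl duality and spin networks*, arXiv:2603.11374.

[FK] C. Frohman and J. Kania-Bartoszynska, *Shadow world evaluation of the Yang–Mills measure*, arXiv:math/0205193.

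[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[He] D. Hejhal, *The Selberg Trace Formula for PSL(2,ℝ), Vol. I*, Lecture Notes in Math. 548, Springer, 1976.

[Le] T. Lévy, *A combinatorial formula for Wilson loop expectations on compact surfaces*, arXiv:2603.08509.

[LS] M. Liebeck and A. Shalev, *Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks*, J. Algebra 276 (2004), 552–601.

[M1] Y. Maoz, *Smooth linear eigenvalue statistics on random covers of compact hyperbolic surfaces – a central limit theorem and almost sure RMT statistics*, arXiv:2310.18663.

[M2] Y. Maoz, *Asymptotic independence for random permutations from surface groups*, arXiv:2310.18637.

[Mo] J. Moy, *Spectral statistics of the Laplacian on random covers of a closed negatively curved surface*, arXiv:2408.02808.

[MP] M. Magee and D. Puder, *The asymptotic statistics of random covering surfaces*, Forum Math. Pi 11 (2023), e15.

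[Na] F. Naud, *Random covers of compact surfaces and smooth linear spectral statistics*, arXiv:2209.07941.

[PZ] D. Puder and T. Zimhoni, *Local statistics of random permutations from free products*, arXiv:2203.12250.

[RW] Z. Rudnick and I. Wigman, *On the central limit theorem for linear eigenvalue statistics on random surfaces of large genus*, J. Anal. Math. 151 (2023), 293–302.

[Wi] E. Witten, *On quantum gauge theories in two dimensions*, Comm. Math. Phys. 141 (1991), 153–209.
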